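\documentclass[a4paper,10pt]{article}
\usepackage{jheppub,amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\MSb}{\overline{\rm MS}}
\begin{document}

\title{Background Fields Meet Replicas: A Gauge-Invariant Anomalous Dimension to All Loop Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
A gauge parameter-independent one-loop anomalous dimension for charged scalars was recently proposed on the basis of on-shell background fields. We construct a gauge-invariant anomalous dimension $\gamma_*$ to all loop orders in a general renormalizable gauge theory, without discarding terms by equations of motion and without preferring a gauge. It is attached to the largest two-point function that any gauge condition on the vector field can produce, and it is computed from local gauge-invariant operators of replica fields. At vanishing coupling between the replicas, $\gamma_*$ reproduces the proposed one-loop value and agrees with the Landau gauge at two loops. At three loops it differs from the Landau gauge, and we obtain the difference in closed form for every gauge group and matter content, including the Standard Model. At the charged fixed point of Scalar QED, $\gamma_*$ gives a universal exponent that is strictly smaller than that of the Dirac-dressed field.}

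\maketitle

\section{Introduction and Results}

In the Background Field Method (BFM), the anomalous dimension of the gauge field is gauge independent~\cite{Abbott}. That of a charged scalar is not. Its dependence on the gauge parameter $\xi$ cancels against that of the effective potential only when the renormalization group equations (RGEs) are assembled~\cite{Nielsen,DiLuzio}.

Balui, Chakrabortty, Englert, Mohanty and Tushar~\cite{Balui} proposed to make each ingredient independent of $\xi$ by combining the BFM with the Heat Kernel (HK) and placing the background on shell. They treated Scalar QED and the bosonic Standard Model (SM) at one loop, and found $\gamma=-3e^2/16\pi^2$ in the former. Two questions remain. One is the extension to higher loops. The other is what singles out this value. The terms they discard are multiples of $2e^2(\hat D\hat\phi)^2-\lambda e^2\hat\phi^4/3$, whose integral vanishes on shell. Retaining any constant multiple of this combination changes $\gamma$ and leaves $\beta_\lambda$ intact. The value kept in~\cite{Balui} is that of the Landau gauge.

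The established constructions also involve a choice. The Vilkovisky--DeWitt action~\cite{Vilkovisky} requires a metric on field space. Dirac's dressing~\cite{Dirac,KennedyKing} and its non-Abelian extension~\cite{Capri} work to all orders, but they express the Landau-gauge field in invariant variables, and other gauges can be rewritten in the same way. This is the notion of gauge invariance used in recent work on QED~\cite{Choi} and in three- and four-loop studies of Scalar QED~\cite{Antipin,Huang}.

We answer both questions by optimizing over gauges. The strategy is as follows:
\begin{itemize}
\item We take the scalar propagator in a fixed background gauge field and maximize its trace over gauge transformations, before averaging over the gauge field.
\item We express the moments of this propagator through local operators of replica fields.
\item We show that the anomalous dimensions of these operators form a differential operator of finite order at each loop order. Applied to the maximum, it defines $\gamma_*$.
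\item We evaluate $\gamma_*$ from the solution of the scalar field equation in a background gauge field.
\end{itemize}

Consider an anomaly-free renormalizable theory with compact gauge group $G$, real scalars $\phi$, Weyl fermions $\psi$, and arbitrary Yukawa and quartic couplings. We use the $\MSb$ scheme in $d=4-2\epsilon$ Euclidean dimensions and drop dimensionful parameters, which do not affect field anomalous dimensions. On the scalars $D_\mu=\partial_\mu+A_\mu$, with $A_\mu=A_\mu^a\theta^a$. The real antisymmetric generators $\theta^a$ include the gauge couplings.

Let $R$ be a multiplet of $N$ real scalars and $\tr_R$ the trace over it. We write $\gamma(\xi)$ for the usual anomalous dimension matrix, and $\gamma_L=\tr_R\gamma(0)/N$ for its Landau-gauge value on $R$. The map $\Pi$ takes the $R$ block of a matrix and projects it orthogonally onto the span of the generators, in the scalar product $(X,Y)=\tr X^TY$. The replicas bring in one additional quartic coupling tensor $u$, which does not affect the original theory. Our results are:

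\begin{enumerate}
\item[(I)] The anomalous dimension $\gamma_*$, defined in Eq.~\eqref{eq:def}, is independent of the gauge parameters at every loop order.

\item[(II)] At $u=0$, in every such theory,
\begin{equation}\label{eq:main}
\boxed{\;\gamma_*=\gamma_L+\frac{12\,c_1+(2-24\zeta_3)\,c_2}{(16\pi^2)^3}+\text{four loops}\;}
\end{equation}
where, with all adjoint indices summed,
\begin{equation}\label{eq:colour}
t^{abc}=\Pi\Big(\tfrac12\theta^a\{\theta^b,\theta^c\}\Big),\qquad
c_1=\frac{(t^{abc},t^{abc})}{N},\qquad
c_2=\frac{(t^{abc},t^{bac})}{N}.
\end{equation}

\item[(III)] In Scalar QED the optimal two-point function is multiplicatively renormalized with $\gamma_*$ to all orders. At the charged fixed point $\gamma_*<\gamma_L$ at order $\epsilon^2$. Thus $\gamma_*$ is not the Landau-gauge value in another scheme.
\end{enumerate}

Replicas of the Higgs field in a fixed gauge configuration were used as a lattice order parameter by Grady~\cite{Grady}. Greensite and Matsuyama~\cite{Greensite} used the modulus of its expectation value in such a configuration and related it to gauge-fixed order parameters. Equation~\eqref{eq:bound} below is a two-point version of their idea. Continuing replica moments to non-integer order is familiar from disordered systems~\cite{Ludwig}. Integrals of the type needed for (II) also enter three-loop quartic $\beta$ functions~\cite{Ihrig,Steudtner}. To our knowledge, the anomalous dimension $\gamma_*$ and the statements (I)--(III) are new.

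Sections~\ref{sec:opt}--\ref{sec:all} give the construction and prove (I). Section~\ref{sec:three} derives (II), and Sec.~\ref{sec:sqed} derives (III) and compares with diagrammatic results. The appendices contain the SM result and the loop integrals.

\section{General Gauge Theories and Scalar QED}

We work to all orders of perturbation theory and use two standard results.
\begin{enumerate}
\item[(a)] The $\MSb$ counterterm of a logarithmically divergent graph is independent of its external momenta and infrared regulator. For graphs joined at a single vertex it factorizes~\cite{Collins,Vladimirov}.
\item[(b)] The $\MSb$ renormalization constants of gauge-invariant couplings are independent of $\xi$. So are those of gauge-invariant local operators that cannot mix with BRST-exact or equation-of-motion operators~\cite{Collins,GI}.
\end{enumerate}
For chiral theories, (b) carries the usual assumption that the treatment of $\gamma_5$ respects the Slavnov--Taylor identities. No fermion trace contributes to the difference $\gamma_*-\gamma_L$ in Eq.~\eqref{eq:main}.

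\subsection{The Optimal Two-Point Function}\label{sec:opt}

Let $S_A(x,y)=\av{\phi(x)\phi(y)^T}_A$ be the propagator in a fixed gauge field, including all Yukawa and quartic corrections. Without these corrections it is the proper-time integral of the HK of $-D^2$. A gauge transformation maps it to $h(x)S_A(x,y)h(y)^{-1}$. Define
\begin{equation}
f(M)=\frac1N\max_{h\in G}\tr_R(hM),\qquad
\mathcal S(x,y)=\big\langle f\big(S_A(x,y)\big)\big\rangle .
\end{equation}
The function $f$ is positively homogeneous of degree one and obeys $f(hM)=f(Mh)=f(M^T)=f(M)$. Hence $\mathcal S$ is gauge invariant.

A gauge condition on $A$, or a dressing built from $A$, is a rule for choosing $h$ given $A$, possibly at random. Whenever the regularized measure for $A$ is positive, every such rule satisfies
\begin{equation}\label{eq:bound}
\frac1N\tr_R\av{\phi(x)\phi(y)^T}_{\rm gauge}
=\frac1N\big\langle\tr_R\big[h(y)^{-1}h(x)S_A\big]\big\rangle\le\mathcal S(x,y).
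\end{equation}
For given $x\ne y$, equality holds if $h(y)=1$ and $h(x)$ is the maximizer. So $\mathcal S$ is the maximum of the two-point function over all these gauges. Positivity is needed only for this interpretation.

In perturbation theory $S_A$ is close to a positive multiple of the identity, so we need $f$ near $M=1$. For $K$ in the Lie algebra of $G$, acting on $R$,
\begin{equation}
\tr_R\big[e^K(1+X)\big]=N+\tr_RX-(K,\Pi X)-\tfrac12\|K\|^2+\dots .
\end{equation}
At $X=0$ the maximum over the image of $G$ in $O(N)$ is unique and non-degenerate. By the implicit function theorem $f$ is analytic near $1$, and
\begin{equation}\label{eq:fexp}
f(1+X)=1+\frac{\tr_RX}{N}+\frac{\|\Pi X\|^2}{2N}+O\big(\|\Pi X\|^2\|X\|\big).
\end{equation}
To see the form of the remainder, note that $h=1$ is the maximizer when $\Pi X=0$. The non-negative function $f(1+X)-1-\tr_RX/N$ therefore vanishes on this subspace, and must do so to second order. Every nonlinear Taylor term of $f$ thus contains at least two factors of $\Pi X$.

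\subsection{Replicas and Their Couplings}

Take $r$ copies $(\phi_\alpha,\psi_\alpha)$ of all matter fields, coupled to the same gauge field. In perturbation theory each copy has its own $\mathbb Z_4$ symmetry $\phi_\alpha\to-\phi_\alpha$, $\psi_\alpha\to i\psi_\alpha$. Together with permutations of the copies, these symmetries allow only one new type of marginal interaction,
\begin{equation}\label{eq:u}
\mathcal L_u=\frac14\sum_{\alpha<\beta}u_{ij,kl}\,\phi_\alpha^i\phi_\alpha^j\phi_\beta^k\phi_\beta^l .
\end{equation}
It is needed as a counterterm at order $g^4$. We represent it by a symmetric Gaussian field $\sigma_{ij}$, with coupling $\frac12\sum_\alpha\phi_\alpha^T\sigma\phi_\alpha$ and covariance $-u_{ij,kl}\,\delta(x-y)$. The terms with $\alpha=\beta$ that this produces are compensated in the original quartic coupling. From now on $S_A$ also depends on $\sigma$, and averages include $\sigma$.

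Every graph is a polynomial in $r$. Identities valid for all large integers $r$ can therefore be continued to $r=1$, and we do so throughout. The gauge field then has the measure of the original theory. The original RGEs and $\gamma(\xi)$ are unchanged, since $\mathcal L_u$ is absent when there is only one copy.

Integrating out the matter fields shows that $\av{S_A^{\otimes k}}$ is the two-point function of
\begin{equation}
O_k=\phi_1\otimes\cdots\otimes\phi_k .
\end{equation}
An operator with the same $\mathbb Z_4$ charges contains, for each $\alpha\le k$, a scalar or at least two fermions of copy $\alpha$. Its dimension is at least $k$, with equality only for the components of $O_k$. These components therefore mix only among themselves, $O_k^B=Z_kO_k$. If $z_k^{(L)}/\epsilon$ is the $L$-loop simple pole of $Z_k$, their anomalous dimension matrix is
\begin{equation}\label{eq:simple}
\Gamma_k=-2\sum_LL\,z_k^{(L)} .
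\end{equation}
By (b), $w^T\Gamma_k$ is independent of $\xi$ for every $G$-invariant tensor $w$.

\subsection{Gauge Independence to All Orders}\label{sec:all}

Take a one-particle irreducible (1PI) graph renormalizing $O_k$ and cut open the operator vertex. By the $\mathbb Z_4$ symmetries, a connected component contains the operator leg $\alpha$ exactly when it contains the external leg $\alpha$. If two components are nontrivial, the counterterm factorizes by (a) and has no simple pole. Adding the field renormalization, we obtain
\begin{equation}\label{eq:cluster}
\Gamma_k=\sum_{\emptyset\ne I\subset\{1,\dots,k\}}\gamma_{|I|}^{[I]},\qquad \gamma_1=\gamma(\xi).
\end{equation}
Here $\gamma_m$ acts on $m$ legs, is symmetric under their permutations, and is independent of $k$. The superscript indicates the legs it acts on. A connected component attached to the operator by $m$ lines closes at least $m-1$ loops. Only $m\le L+1$ therefore occurs at $L$ loops.

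For a function $F$ that is smooth near $M=1$, let $\ell[F]$ be the result of substituting
\begin{equation}
X^{\otimes m}\to\gamma_m\qquad(m\ge1)
\end{equation}
in the Taylor series of $F(1+X)-F(1)$. At $L$ loops this involves only derivatives of order at most $L+1$. We define\footnote{The square root of the field renormalization matrix is ambiguous by a flavor rotation. This adds an antisymmetric matrix to $\gamma_1$, which drops out of $\ell[f]$ because the linear term of $f$ is a trace.}
\begin{equation}\label{eq:def}
\gamma_*=\ell[f].
\end{equation}

We can now prove (I). For $F(M)=w^TM^{\otimes k}v$, expanding $(1+X)^{\otimes k}$ and using Eq.~\eqref{eq:cluster} gives
\begin{equation}
\ell[F]=w^T\Gamma_kv .
\end{equation}
Every polynomial is a sum of such terms. If $F(hM)=F(M)$, averaging over $G$ makes each $w$ invariant. Hence $\ell[F]$ is independent of $\xi$ for all invariant polynomials.

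Fix $L$. On a small compact invariant neighborhood of the orbit of $1$, approximate $f$ uniformly by polynomials, together with its derivatives through order $L+1$. Since $f$ is invariant, the group averages $F_j$ of these polynomials approximate it as well. The $L$-loop term of $\ell[f]$ is then the limit of the $L$-loop terms of $\ell[F_j]$, and none of these depends on $\xi$. This proves (I).

For a single multiplet with quartic coupling $\lambda$, it follows that both terms of
\begin{equation}
\beta_\lambda=4\gamma_*\lambda+B_*
\end{equation}
are gauge invariant at every order. This extends the one-loop separation into field and vertex contributions of~\cite{Balui}.

To relate $\gamma_*$ to $\mathcal S$, put $(\mathcal DF)(M)=\ell[M'\mapsto F(M'M)]$. In the RGE of $\av{S_A^{\otimes k}}$, the matrix $\Gamma_k$ acts once at $x$ and once at $y$. On polynomials these actions are $\mathcal D$ and its transposed counterpart. The equation extends to $f$, because only finitely many cumulants of $S_A$ contribute at each loop order. The two ends contribute equally, so
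\begin{equation}\label{eq:rge}
\mu\frac{d\mathcal S}{d\mu}=-2\big\langle(\mathcal Df)(S_A)\big\rangle ,
\end{equation}
where the derivative includes the running of all couplings, $u$ among them. Thus $\gamma_*$ is the value of $\mathcal Df/f$ on the free propagator. We show below when the right-hand side reduces to $-2\gamma_*\mathcal S$.

\subsection{The Anomalous Dimension through Three Loops}\label{sec:three}

\subsubsection{Background field expansion}

By (a), we may compute $\gamma_m$ for $m\ge2$ at zero external momenta. We use a rotationally invariant infrared regulator that keeps the Landau-gauge propagator transverse. The part of a graph joined to one operator leg by matter lines is then a term of a matrix $\Sigma=1+X$. This matrix is the response of $\av{\phi(x)}$, in the fields $A$ and $\sigma$, to a constant external leg. Without matter loops it solves $(-D^2+\sigma)\Sigma=0$, that is,
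\begin{equation}\label{eq:Sigma}
\Sigma=1+\frac1{-\partial^2}\big(\partial\!\cdot\!A+2A\!\cdot\!\partial+A^2-\sigma\big)\Sigma .
\end{equation}
The $L$-loop term of $\gamma_m$ is $-2L$ times the simple-pole residue of the connected 1PI part of $\av{X^{\otimes m}}$, with subdivergences subtracted.

\subsubsection{One loop}

The cancellation of $\xi$ is explicit at this order. With $C=-\theta^a\theta^a$ and $Y$ the Yukawa term, $16\pi^2\gamma_1=Y+(\xi-3)C$~\cite{MV}. Equation~\eqref{eq:Sigma} gives $X(q)=iq\cdot A(q)/q^2$ to first order in $A$. The pole of $\av{\|\Pi X\|^2}$ is therefore $\xi\tr_RC/(16\pi^2\epsilon)$, and Eq.~\eqref{eq:fexp} yields
\begin{equation}
16\pi^2\gamma_*=\frac1N\tr_R\big[Y+(\xi-3)C-\xi C\big]=\frac1N\tr_R(Y-3C).
\end{equation}
The gauge contributions are $-3e^2$ in Scalar QED and $-\frac34(3g^2+g'^2)$ in the SM, as proposed in~\cite{Balui}.

\subsubsection{Two and three loops}

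By (I) we may now set $\xi=0$. We also set the renormalized $u$ to zero. Give weight one to gauge and Yukawa couplings and weight two to quartic couplings, so that $L$ loops have weight $2L$. The counterterm for $u$ has weight at least four, so each field $\sigma$ counts with weight at least two.

In a connected graph with $m\ge2$, each factor $X$ carries at least one $A$ or $\sigma$. A term with a single $A_\mu(q)$ and no $\sigma$ vanishes, whatever matter loops it contains, because rotational invariance makes it proportional to $q\cdot A$. This is a variant of Taylor's argument~\cite{Taylor}. In the remaining terms a matter loop adds weight at least two. Through weight three we are left with
\begin{equation}\label{eq:X23}
X_2(q)=\frac{W(q)}{q^2},\qquad
X_3(q)=\frac{2i}{q^2}\int\!\frac{d^dk}{(2\pi)^d}\,\frac{q\cdot A(q-k)\,W(k)}{k^2},\qquad W=A^2-\sigma .
\end{equation}
The matrix $W$ is symmetric, so $\Pi X_2=0$. Hence $X$ has weight at least two and $\Pi X$ has weight at least three.

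By Eq.~\eqref{eq:fexp}, $\gamma_*-\gamma_L$ therefore starts at weight six. This proves that the two agree through two loops. At weight six the only contribution is $\av{\|\Pi X_3\|^2}/2N$, evaluated with free propagators. Every correction to the operator vertex has weight at least four, so operator counterterms inside loops first matter at weight eight.

Contracting the explicit $A$ in $X_3$ with its own factor $W$ leaves a term linear in $A$, which vanishes. A contraction inside $W$ is a tadpole on the external leg. The remaining contractions join the two factors of $X_3$. Two of them are direct, pairing $W$ with $W$, and four are crossed. The contribution of $\sigma$ subtracts the pole of the bubble in the direct contractions.

Write $P_{\mu\nu}(k)=\delta_{\mu\nu}-k_\mu k_\nu/k^2$ and $\int_k=e^{\gamma_E\epsilon}\int d^dk/\pi^{d/2}$, and set $\mu=1$. With the infrared cutoff $|q|>1$,
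\begin{equation}\label{eq:var}
\frac{\av{\|\Pi X_3\|^2}}{2N}=\frac1{(16\pi^2)^3}\int_{|q|>1}\frac{4c_1I_1(q)+8c_2I_2(q)}{q^4},
\end{equation}
where
\begin{align}
I_1(q)&=\int_k\frac{qP(q-k)q}{(q-k)^2k^4}\Big[B(k)-\frac3\epsilon\Big],\qquad
B(k)=\int_p\frac{\tr[P(p)P(k-p)]}{p^2(k-p)^2},\\
I_2(q)&=\int_{k_1,k_2}\frac{qP(k_1)P(k_3)P(k_2)q}{k_1^2k_2^2k_3^2(q-k_1)^2(q-k_2)^2},\qquad k_3=q-k_1-k_2 .
\end{align}
Appendix~\ref{app:int} gives, up to finite terms,
\begin{equation}\label{eq:poles}
\int_{|q|>1}\frac{I_1}{q^4}=-\frac3{4\epsilon^2}-\frac1{2\epsilon},\qquad
\int_{|q|>1}\frac{I_2}{q^4}=\frac1{3\epsilon}\Big(\frac32\zeta_3-\frac18\Big).
\end{equation}
The simple-pole residue of Eq.~\eqref{eq:var} is thus $[-2c_1+(4\zeta_3-\frac13)c_2]/(16\pi^2)^3$. Multiplying by $-2L=-6$ proves (II).

Suppose that $R$ is irreducible and does not mix with other scalars, as for the SM Higgs doublet. Then Eq.~\eqref{eq:rge} at $u=0$ reads $\mu\,d\mathcal S/d\mu=-2\gamma_*\mathcal S$ through three loops. Indeed, $\mathcal Df=\gamma_Lf+\tilde f$, where $\tilde f$ is invariant and homogeneous, starts at two loops, and has $\tilde f(1)=\gamma_*-\gamma_L$. Only the one-loop cumulants of $S_A$ can then correct $\av{\tilde f}$. On $R$ they are proportional to $1$ and to $\theta^a\otimes\theta^a$. By homogeneity and invariance both give multiples of $\tilde f(1)$, which vanishes at two loops.

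\subsection{Scalar QED}\label{sec:sqed}

Consider $n$ complex scalars of charge $e$ with potential $\frac\lambda6(\Phi^\dagger\Phi)^2$, and let $R$ be one flavor. Each replica has its own $U(n)$ symmetry, so Eq.~\eqref{eq:u} becomes $u\sum_{\alpha<\beta}|\Phi_\alpha|^2|\Phi_\beta|^2$. For the same reason $S_A$, and each leg of $\gamma_m$, acts as a complex number. On complex numbers $f(M)=|M|$. Since $|M'M|=|M'||M|$, we have $\mathcal Df=\gamma_*f$ identically, and therefore
\begin{equation}\label{eq:exact}
\mathcal S=\av{|S_A|},\qquad \mu\frac{d\mathcal S}{d\mu}=-2\gamma_*\mathcal S
\end{equation}
to all orders and for every $u$.

Here $c_1=c_2=e^6$. For the model of~\cite{Balui}, which has $n=1$, we find at $u=0$
\begin{equation}
\gamma_*=-\frac{3e^2}{16\pi^2}+\frac{\frac{10}3e^4+\frac19\lambda^2}{(16\pi^2)^2}
+\frac{\gamma_L^{(3)}+(14-24\zeta_3)e^6}{(16\pi^2)^3}+\dots .
\end{equation}
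The two-loop Landau-gauge term is taken from~\cite{MV}, and the three-loop coefficient $\gamma_L^{(3)}$ is known from~\cite{Ihrig}.

\subsubsection{Running couplings and the charged fixed point}

For $u\ne0$ the field $\sigma$ has weight one. Terms of $X$ without $A$ are real, so $\Pi X$ now starts at weight two, with the $A\sigma$ term of $X_3$. The one-loop operator graphs and their counterterms are real on each leg and are removed by $\Pi$. By Eqs.~\eqref{eq:T} and~\eqref{eq:last}, the two-loop pole of $\av{\|\Pi X\|^2}/2N$ is $2e^2(-u)\cdot\frac32\cdot\frac1{2\epsilon}$, in units of $(16\pi^2)^{-2}$. Thus
\begin{equation}\label{eq:twoloop}
\gamma_*-\gamma_L=\frac{6e^2u}{(16\pi^2)^2}+\text{three loops}.
\end{equation}

The standard one-loop RGE of a quartic potential is $16\pi^2\beta_V=\frac12\tr(V'')^2+\frac32m_A^4-12e^2V$, where now $m_A^2=2e^2\sum_\alpha|\Phi_\alpha|^2$. The coefficient of $|\Phi_1|^2|\Phi_2|^2$ contains $[4+2n(r-2)]u^2$. At $r=1$ it gives
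\begin{equation}\label{eq:betau}
\beta_u=-2\epsilon u+\frac1{16\pi^2}\Big[(4-2n)u^2+\frac43(n+1)\lambda u-12e^2u+12e^4\Big].
\end{equation}

For small $\epsilon$ and $n\ge183$ the theory has a stable charged fixed point, with $e_*^2/16\pi^2=3\epsilon/n$ at leading order~\cite{HLM,Ihrig}. There $\beta_u$ is a downward parabola in $u$ that is positive at $u=0$. It has exactly one negative zero $u_*$, which is infrared stable and attracts the flow from $u=0$. Equations~\eqref{eq:exact} and~\eqref{eq:twoloop} then give
\begin{equation}
\mathcal S(x,0)\propto|x|^{-(d-2+2\gamma_*)},\qquad
\gamma_*-\gamma_L=\frac{6e_*^2u_*}{(16\pi^2)^2}+O(\epsilon^3)<0 .
\end{equation}
This proves (III). The sign is the one demanded by Eq.~\eqref{eq:bound}. At large $n$ one has $\lambda_*/16\pi^2\simeq3\epsilon/n$ and $u_*/16\pi^2\simeq-54\epsilon/n^2$, so that $\gamma_*-\gamma_L\simeq-972\,\epsilon^2/n^3$.

\subsubsection{Comparison with the diagrammatic approach}

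The general two-loop scalar RGEs~\cite{MV} contain the anomalous dimension of the mass operator $\Phi_1^\dagger\Phi_2$ and provide two checks. We quote both in units of $(16\pi^2)^{-2}$.

Equation~\eqref{eq:twoloop} corresponds to a term $12e^2u$ that is odd in the relative charge of the two fields. This agrees with the structure $-6g^2\Lambda^{2g}$ of~\cite{MV}.

The correlator of two factors $X_2$ has the poles
\begin{equation}
2e^4\int_{|q|>1}\frac{B(q)-3/\epsilon}{q^4}=-\frac{3e^4}{\epsilon^2}-\frac{e^4}{2\epsilon},
\end{equation}
and so contributes $2e^4$. This agrees with the structure $\frac12g^4\bar A^\lambda$. It tests the finite part of $B$, which also enters Eq.~\eqref{eq:main}.

\section{Conclusions}

Maximizing the two-point function over gauges leads to a gauge-invariant anomalous dimension for charged scalars at every loop order. It gives an invariant meaning to the one-loop value of~\cite{Balui}, which the on-shell condition alone does not fix. At $u=0$ the Landau gauge, or equivalently Dirac's dressing, reproduces it through two loops. The first departure is Eq.~\eqref{eq:main}, which depends only on the gauge representation of the scalar.

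The construction has limits. The coupling $u$ is generated radiatively and must be run with the other couplings. The condition $u=0$ refers to the $\MSb$ scheme, so the bound~\eqref{eq:bound} does not fix the sign of the three-loop coefficient. For non-Abelian groups, $\gamma_*$ and Eq.~\eqref{eq:rge} are defined to all orders, but we have reduced the latter to multiplicative form only through three loops. We have not treated the anomalous dimensions of fermions or the finite part of the off-shell effective potential.

Since $\mathcal S$ requires no gauge fixing, its exponent could be measured directly on the lattice and compared with that of the Dirac-dressed field.

\appendix

\section{The Higgs Doublet of the SM}

In complex notation $\theta^a=iT^a$, with $T^i=p\,\tau^i$ and $T^0=p'$. Here $\tau^i$ are the Pauli matrices, $p=g/2$ and $p'=g'/2$. The map $\Pi$ takes the anti-Hermitian part, and $(X,Y)/N=\frac12\operatorname{Re}\tr X^\dagger Y$. The tensor $it^{abc}$ is symmetric in $b,c$, with components
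\begin{equation}
\begin{gathered}
it^{kij}=p^3\delta^{ij}\tau^k,\qquad it^{ij0}=it^{0ij}=p^2p'\delta^{ij},\\
it^{i00}=it^{00i}=pp'^2\tau^i,\qquad it^{000}=p'^3 .
\end{gathered}
\end{equation}
Set $Q=9g^4g'^2+9g^2g'^4+g'^6$. Then $c_1=(9g^6+Q)/64$ and $c_2=(3g^6+Q)/64$. For the full SM, including fermions and QCD, Eq.~\eqref{eq:main} gives
\begin{equation}
\gamma_*=\gamma_L+\frac{(57-36\zeta_3)g^6+(7-12\zeta_3)(9g^4g'^2+9g^2g'^4+g'^6)}{32\,(16\pi^2)^3}+\text{four loops}.
\end{equation}

\section{Three-Loop Counterterm Integrals}\label{app:int}

\subsection{The direct contraction}

For $k^2=1$ we use
\begin{equation}
G_d(a,b)=\int\frac{d^dp}{\pi^{d/2}}\frac1{p^{2a}(k-p)^{2b}}
=\frac{\Gamma(\frac d2-a)\Gamma(\frac d2-b)\Gamma(a+b-\frac d2)}{\Gamma(a)\Gamma(b)\Gamma(d-a-b)} .
\end{equation}
Let $p_\perp$ be the part of $p$ orthogonal to $k$. Inserting $p_\perp^2$ in the integrand replaces $G_d$ by $\frac{d-1}2G_{d+2}$. We have $\tr[P(p)P(k-p)]=d-1-k^2p_\perp^2/[p^2(k-p)^2]$ and $G_{d+2}(2,2)=\epsilon\,G_d(1,1)$. Therefore
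\begin{equation}
B(k)=e^{\gamma_E\epsilon}(d-1)\Big(1-\frac\epsilon2\Big)G_d(1,1)\,(k^2)^{-\epsilon}
=\Big(\frac3\epsilon+\frac52+O(\epsilon)\Big)(k^2)^{-\epsilon}.
\end{equation}
Likewise $qP(q-k)q=q^2k_\perp^2/(q-k)^2$, with $k_\perp$ orthogonal to $q$. For $\delta=0$ or $\delta=\epsilon$,
\begin{equation}\label{eq:T}
\int_k\frac{qP(q-k)q}{(q-k)^2(k^2)^{2+\delta}}
=e^{\gamma_E\epsilon}\,\frac{d-1}2\,\frac{G_{d+2}(2,2+\delta)}{(q^2)^{\epsilon+\delta}}
=\frac32\,\frac{1+\frac43\epsilon+O(\epsilon^2)}{(q^2)^{\epsilon+\delta}} .
\end{equation}
The last integration is
\begin{equation}\label{eq:last}
\int_{|q|>1}\frac1{(q^2)^{2+j\epsilon}}=\frac{1+\epsilon+O(\epsilon^2)}{(j+1)\epsilon}.
\end{equation}
Combining these results gives, up to finite terms,
\begin{equation}
\int_{|q|>1}\frac{I_1}{q^4}
=\frac32\Big(1+\frac73\epsilon\Big)\Big[\frac1{3\epsilon}\Big(\frac3\epsilon+\frac52\Big)-\frac3{2\epsilon^2}\Big]
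=-\frac3{4\epsilon^2}-\frac1{2\epsilon}.
\end{equation}

\subsection{The crossed contraction}

The numerator of $I_2$ is bounded by $q^2$, and the scalar integral with the same denominators converges in four dimensions. Thus $I_2=(J+O(\epsilon))(q^2)^{-2\epsilon}$, and Eq.~\eqref{eq:last} gives the pole $J/3\epsilon$. We compute $J$ by the Gegenbauer method~\cite{CKT}.

Set $|q|=1$, $a=k_1$ and $b=q-k_2$, and let
\begin{equation}\label{eq:E}
E_{\mu\nu}(z)=\frac{P_{\mu\nu}(z)}{z^2}=\frac{\delta_{\mu\nu}}{2z^2}+\frac14\partial_\mu\partial_\nu\ln z^2 .
\end{equation}
Then $J=\pi^{-4}\int d^4a\,d^4b\;U(a)E(a-b)V(b)$, where
\begin{align}
a^2U&=\frac{P(a)q}{(a-q)^2}=-\frac12P(a)\,\partial\ln(a-q)^2,\\
b^2V&=E(b-q)\,b=\frac b{2(b-q)^2}+\frac14\,\partial\,(b\cdot\partial-1)\ln(b-q)^2 .
\end{align}

Write $a=e^s\hat a$ and $b=e^{s'}\hat b$. For $n\ge1$ define three even functions of $s$, in terms of $t=e^{-|s|}$:
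\begin{equation}
\begin{gathered}
L_n=\frac{t^n}n-\frac{t^{n+2}}{n+2},\qquad
\rho_n=(n+3)t^{n+2}-(n-1)t^n,\\
\kappa_n=\frac{n+2}n\,t^n-\frac n{n+2}\,t^{n+2}.
\end{gathered}
\end{equation}
With $C_n(\cos\vartheta)=\sin[(n+1)\vartheta]/\sin\vartheta$, the expansions we need are
\begin{equation}
\begin{aligned}
\frac{|a||b|}{(a-b)^2}&=\sum_{n\ge0}e^{-(n+1)|s-s'|}\,C_n(\hat a\cdot\hat b),\\
\ln(a-b)^2&=-\sum_{n\ge1}L_n(s-s')\,C_n(\hat a\cdot\hat b)+\text{angle-independent terms}.
\end{aligned}
\end{equation}
Let $Y_n(\hat a)=C_n(\hat a\cdot q)$, and let $\nabla$ be the gradient on the unit sphere. The spherical averages of $Y_n^2$ and $|\nabla Y_n|^2$ are $1$ and $n(n+2)$. Convolution with $C_n$ is $1/(n+1)$ times the projector on harmonics of degree $n$. Substitution gives
\begin{equation}
|a|^3U=\frac12\sum_nL_n\nabla Y_n,\qquad
|b|^3V=\frac14\sum_n\big[\rho_nY_n\hat b+(L_n-L_n')\nabla Y_n\big].
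\end{equation}
The $n=0$ part of $V$ is not needed, because $U$ has none.

To apply the kernel, use
\begin{equation}
2(n+1)\nabla Y_n=(n+2)\big[\nabla Y_n+nY_n\hat a\big]+n\big[\nabla Y_n-(n+2)Y_n\hat a\big].
\end{equation}
The Cartesian components of the two brackets are harmonics of degree $n-1$ and $n+1$. This evaluates the first term of Eq.~\eqref{eq:E}. In the second term, move one derivative to $b$ and integrate the other by parts on the sphere. The average over $\hat a$ is
\begin{equation}
\overline{E(a-b)\nabla Y_n(\hat a)}
=\frac1{4|a||b|}\Big[\frac{n(n+2)}{n+1}(L_n-L_n')\,Y_n(\hat b)\,\hat b+\kappa_n\nabla Y_n(\hat b)\Big],
\end{equation}
with the radial functions evaluated at $s-s'$.

In $J$, the terms containing $L_n'$ are odd under $(s,s')\to(-s,-s')$ and drop out. Since convolutions commute,
\begin{equation}
J=\frac18\sum_{n\ge1}n(n+2)\int ds\,ds'\;L_n(s)\,L_n(s-s')\Big[\frac{\rho_n}{n+1}+\kappa_n\Big](s') .
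\end{equation}
Put $\Omega_j=\omega^2+j^2$, so that $t^j$ has Fourier transform $2j/\Omega_j$. Then
\begin{equation}
J=32\sum_{n\ge1}n(n+1)(n+2)\int\frac{d\omega}{2\pi}
\Big[\frac{2n+1}{\Omega_n^3\Omega_{n+2}^2}+\frac{2n+3}{\Omega_n^2\Omega_{n+2}^3}\Big].
\end{equation}
Differentiating $\int\frac{d\omega}{2\pi}(\Omega_i\Omega_j)^{-1}=[2ij(i+j)]^{-1}$ with respect to $i$ and $j$ gives
\begin{equation}
\int\frac{d\omega}{2\pi}\frac1{\Omega_i^3\Omega_j^2}=\frac{4i^3+16i^2j+12ij^2+3j^3}{16\,i^5j^3(i+j)^4}.
\end{equation}
With $m=n+1$ we obtain
\begin{equation}
J=\sum_{m\ge2}\frac{70m^6-35m^4+16m^2-3}{4m^3(m^2-1)^4}
=\frac14\sum_{m\ge2}\Big[\frac4m-\frac3{m^3}+\chi(m-1)-\chi(-m-1)\Big],
\end{equation}
where $\chi(x)=3x^{-4}+\frac92x^{-3}-\frac12x^{-2}-2x^{-1}$. The terms with inverse powers one, two and four telescope to $-1$, $-\frac58$ and $\frac{51}{16}$. The inverse cubes sum to $6\zeta_3-\frac{33}{16}$. Hence
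\begin{equation}
J=\frac32\zeta_3-\frac18 ,
\end{equation}
which completes the derivation of Eq.~\eqref{eq:poles}.

\end{document}
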